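# Nonnegative solutions of parabolic equations with non-Feller boundary conditions in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pang and Stroock characterized the nonnegative solutions of a constant-coefficient diffusion equation on an interval, with a dynamical boundary condition for which the minimum principle fails. We prove their criterion on every bounded Lipschitz domain in every dimension, although the Cauchy problem is in general ill posed in dimension two and higher. The interior coefficients may be measurable, nonsymmetric and time dependent, and the boundary coefficient may vanish or change sign. We also bound the time for which inadmissible data can stay nonnegative. For time-independent coefficients we find the phase transition and two-term asymptotics. The main tool is a Harnack inequality without time lag.

## 1. Introduction

### 1.1 Previous results

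Pang and Stroock [11] studied
$$\dot u=\tfrac12u''+\mu u'\ \text{ on }(0,1),\qquad \dot u(t,0)=-\sigma u'(t,0),\quad \dot u(t,1)=\sigma u'(t,1),$$
with $\sigma>0$. By solving a Riccati equation explicitly, they constructed kernels $J_0,J_1$ and a positive vector $V_0\in\mathbb R^2$. Put $D^{\sigma,\mu}f=(f(k)-\langle f,J_k\rangle)_{k=0,1}$. Their main theorem [11, Theorem 1.3] says that the solution with initial value $f$ is nonnegative if and only if
$$f\ge0\quad\text{and}\quad D^{\sigma,\mu}f=\alpha V_0\ \text{ for some }\alpha\ge0 .$$
It also gives the leading large-time behaviour, which changes at $\sigma=\mu\coth\mu$.

The half-line had been treated by Stroock and Williams [16, 17], and part of the case $\mu=0$ by Williams and Andrews [19]. Peskir [15] later found a probabilistic formula for general solutions on the half-line.

For the Laplacian in dimension $d\ge2$, Bandle, von Below and Reichel [2] and Vázquez and Vitillaro [18] showed that the Cauchy problem is ill posed. The paper [2] also gives eigenfunction expansions and identifies a critical value of the boundary parameter. The abstract of Pang's thesis [10] reports partial results in more than one dimension; see also [12]. I have not had access to the full texts of [10] and [12]. I know of no earlier characterization of nonnegative solutions on general domains.

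### 1.2 Setting

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded connected Lipschitz open set. Let $\Gamma$ be its boundary, $\nu$ the outer normal, and $dS$ surface measure (counting measure if $d=1$). We consider
$$\partial_tu=\operatorname{div}(A\nabla u)+b\cdot\nabla u\ \text{ in }\Omega,\qquad \beta\,\partial_tu=\nu\cdot A\nabla u\ \text{ on }\Gamma. \tag{1}$$
The assumptions are:

- $A(t,x)$ and $b(t,x)$ are real and measurable, with $|A|,|b|\le\Lambda$ and $A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$.
- $\beta\in L^\infty(\Gamma)$ is real, and $R=\{\beta>0\}$ has positive surface measure.

The boundary is non-Feller on $R$, reflecting on $\{\beta=0\}$, and sticky on $\{\beta<0\}$. Write $H^1=H^1(\Omega)$ and
$$m=dx-\beta\,dS,\qquad E_t(u,\psi)=\int_\Omega\big(A\nabla u\cdot\nabla\psi-\psi\,b\cdot\nabla u\big)\,dx .$$
The positive part $m_+$ of $m$ lives on $F=\Omega\cup\{\beta<0\}$, and the negative part $m_-$ lives on $R$. Put
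$$L^\infty=L^\infty(|m|)=L^\infty(F)\oplus L^\infty(R),\qquad f=(f_F,f_R).$$
Spatial inequalities, suprema and infima are understood $|m|$-almost everywhere. A function in $H^1$, together with its trace, defines an element of $L^2(|m|)$.

**Definition.** A *solution* on an interval $I$ is a locally bounded, weak\* continuous map $u:I\to L^\infty$ which belongs to $L^2_{\rm loc}(\operatorname{int}I;H^1)$ and satisfies
$$\int(u(t)-u(s))\psi\,dm=-\int_s^tE_\tau(u(\tau),\psi)\,d\tau \tag{2}$$
for all $\psi\in H^1$ and $s,t\in\operatorname{int}I$. It is *global* if $I=[0,\infty)$.

Constants are solutions. By Green's formula, so are classical solutions of (1) which converge boundedly and pointwise as $t\downarrow0$. As in [11], the boundary part of the initial value need not be the trace of its interior part.

### 1.3 Results

**Theorem 1.** There are a positive linear contraction $J:L^\infty(F)\to L^\infty(R)$ and a function $V\in L^\infty(R)$, with $V>0$ a.e., such that the following hold. Put $Df=f_R-Jf_F$.

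**(a)** A function $f\in L^\infty$ is the initial value of a nonnegative global solution if and only if
$$f\ge0\quad\text{and}\quad Df=\alpha V\ \text{ for some }\alpha\ge0 .$$
The nonnegative solution is then unique and equals $Pf_F+\alpha h$. Here:

- $P$ is a positive linear map from $L^\infty(F)$ to global solutions, with $Pg(0)=(g,Jg)$ and $|Pg|\le\|g\|_\infty$;
- $h\ge0$ is a global solution with $h(0)=(0,V)$ and $\inf_{t\ge1}\inf h(t)>0$.

**(b)** Every global solution $u$ either equals $Pg+\alpha h$ for some $g$ and some $\alpha\in\mathbb R$, or satisfies
$$\sup_R\frac{u(t)}{h(t)}\ge c_ue^{\gamma t},\qquad \inf_R\frac{u(t)}{h(t)}\le-c_ue^{\gamma t}$$
for some $c_u>0$ and all large $t$.

**(c)** If $u$ is a nonnegative solution on $[0,T]$, $T\ge2$, with $u(0)=f$, then
$$\operatorname{osc}_R(Df/V)\le Ce^{-\gamma T}\|f\|_\infty .$$

**(d)** Let $p=P1$. There is a positive linear functional $\ell$ on $L^\infty(F)$, with $\ell(1)=1$, such that
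$$|Pg(t)-\ell(g)p(t)|\le Ce^{-\gamma t}\|g\|_\infty\,p(t)\qquad(t\ge0).$$

The rate $\gamma>0$ depends only on $\Omega,\beta,\Lambda$, and $C$ depends only on the equation.

Thus, for given $f_F\ge0$, the admissible values of $f_R$ form a single half-line, even though $L^\infty(R)$ is infinite dimensional when $d\ge2$.

If $A$ and $b$ do not depend on $t$, there is a unique positive $\rho\in H^1$ with $\int_\Omega\rho\,dx=1$ and $E(\cdot,\rho)=0$ (see §6). Put
$$\bar m=\int\rho\,dm=1-\int_\Gamma\beta\rho\,dS .$$

**Theorem 2.** Suppose that $A$ and $b$ do not depend on $t$.

**(a)** A solution is determined by its initial value. Hence a global solution with initial value $f$ is nonnegative if and only if $f\ge0$ and $Df=\alpha V$ with $\alpha\ge0$.

**(b)** There are solutions $G,H$ of the following form, where $\phi\in H^1$ is bounded above and below by positive constants.

| | $G$ | $H$ |
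|---|---|---|
| $\bar m>0$ | $1$ | $e^{\lambda t}\phi$, with $\lambda>0$ |
| $\bar m=0$ | $1$ | $t+\phi$ |
| $\bar m<0$ | $e^{\lambda t}\phi$, with $\lambda<0$ | $1$ |

One can normalize $V$ so that $V=DH(0)$. If $Df=\alpha V$ with $\alpha\in\mathbb R$, the solution with initial value $f$ exists globally. For some constant $c$ it satisfies, uniformly in space,
$$u(t)=\alpha H(t)+\big(c+O(e^{-\gamma t})\big)G(t).$$

**(c)** The space $\ker D$ is invariant, and the solutions define a positive contraction semigroup on it. This semigroup is conservative, that is $J1=1$, if and only if $\bar m\ge0$. If $\bar m<0$, then $J1<1$ a.e.

Both theorems rest on the following estimate.

**Theorem 3.** For each $r>0$ there is $C_r=C(r,\Omega,\beta,\Lambda)$ such that every nonnegative solution on $[t_0-r,t_0+r]$ satisfies
$$\sup u(s)\le C_r\inf u(t)\qquad\text{for all }s,t\in[t_0-r/4,\,t_0+r/4].$$

A local inequality of this kind in one dimension is in [17]. Paronetto [14] proved Harnack inequalities for forward–backward equations with a sign-changing weight function. Here the negative part of the weight is a singular measure.

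Section 7 recovers the criterion and the threshold of [11], and makes the criterion explicit for the ball. Theorem 1(c), Theorem 1(d) and the second term in Theorem 2(b) have no counterpart in [11]. For the remaining solutions of their equation, Pang and Stroock find the exact growth rate, while Theorem 1(b) gives only a lower bound. The ball shows that there is no single exact rate when $d\ge2$.

Below, $\|\cdot\|_2$ is the norm of $L^2(\Omega)$ and $\delta(x)=\operatorname{dist}(x,\Gamma)$. We often use the density of Lipschitz functions in $L^1(|m|)$, and Gårding's inequality $E_t(v,v)\ge c\|v\|_{H^1}^2-C\|v\|_2^2$.

## 2. Two preliminary lemmas

**Lemma 1.** Let $u$ be a solution on a compact interval $I$. Then $u\in C(I;L^2(|m|))$, and
$$\int_I\|u\|_{H^1}^2\,dt\le C(1+|I|)\sup_I\|u\|_\infty^2 . \tag{3}$$
Let $\psi$ be Lipschitz on $\bar\Omega$, and let $\Phi$ be $C^{1,1}$ on a compact interval containing the range of $u$. Then for all $s,t\in I$,
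$$\int\big(\Phi(u(t))-\Phi(u(s))\big)\psi\,dm=-\int_s^tE_\tau(u,\Phi'(u)\psi)\,d\tau. \tag{4}$$

*Proof.* Let $\mathcal T$ be the set of interior Lebesgue points of $u$ as an $H^1$-valued map. Put $\mathcal E(t)=E_t(u(t),\cdot)\in(H^1)^*$, and let the subscript $\varepsilon$ denote mollification in time. By (2),
$$\int\dot u_\varepsilon v\,dm=-\langle\mathcal E_\varepsilon,v\rangle\qquad(v\in H^1).$$
Take $v=\Phi'(u_\varepsilon)\psi$ and integrate in time. Locally in time, $\mathcal E_\varepsilon\to\mathcal E$ strongly in $L^2((H^1)^*)$, and $\Phi'(u_\varepsilon)\psi\to\Phi'(u)\psi$ weakly in $L^2(H^1)$. This proves (4) for $s,t\in\mathcal T$.

The choice $\Phi(u)=u^2$, $\psi=1$ gives (3). Consequently (2) holds up to the endpoints of $I$.

To prove strong continuity, put $q_\psi(t)=\int u(t)^2\psi\,dm$. On $\mathcal T$ this agrees with a function $\bar q_\psi$ which is continuous on $I$. Fix $t_0\in I$. For $t\in\mathcal T$, use the test function $u(t)\psi$ in (2):
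$$\Big|q_\psi(t)-\int u(t_0)u(t)\psi\,dm\Big|\le C_\psi\|u(t)\|_{H^1}\Big|\int_{t_0}^t\|u\|_{H^1}d\tau\Big| .$$
Let $I'\subset I$ be an interval with endpoint $t_0$. By Cauchy–Schwarz, the average of the right side over $I'$ is at most $C_\psi\int_{I'}\|u\|_{H^1}^2$, which tends to $0$ with $|I'|$. So the right side tends to $0$ along some sequence $t_n\to t_0$ in $\mathcal T$. Weak\* continuity now gives $\bar q_\psi(t_0)=q_\psi(t_0)$.

Thus $q_\psi$ is continuous for every Lipschitz $\psi$. Since $u$ is bounded, the same holds for every $\psi\in L^1(|m|)$. Taking $\psi=1_F-1_R$ shows that $\|u(t)\|_{L^2(|m|)}$ is continuous. With weak continuity, this gives strong continuity. Hence (4) extends to all $s,t\in I$. ∎

The natural energy $\int u^2\,dm$ is indefinite, but $\int\delta^2u^2\,dm=\|\delta u\|_2^2$ is not. This weaker quantity is enough to gain integrability, including on the boundary.

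**Lemma 2.** There is $\kappa>1$ such that, for every bounded interval $I$ and every $w\in L^2(I;H^1)$,
$$\Big(\int_I\!\int|w|^{2\kappa}\,d|m|\,dt\Big)^{1/\kappa}\le C\Big(\int_I\|\nabla w\|_2^2\,dt+\operatorname*{ess\,sup}_I\|\delta w\|_2^2\Big).$$
The constant depends only on $\Omega$, $\beta$ and an upper bound for $|I|$.

*Proof.* Fix $q>2$ such that $H^1$ maps continuously into $L^q(\Omega)$ and $L^q(\Gamma)$. Since $|\{\delta<r\}|\le Cr$, for $w\in H^1$ and all $r>0$ we have
$$\|w\|_2\le r^{-1}\|\delta w\|_2+Cr^{1/2-1/q}\|w\|_{H^1}.$$
A small fixed $r$ gives $\|w\|_{H^1}\le C(\|\nabla w\|_2+\|\delta w\|_2)$. Optimizing in $r$ gives $\|w\|_2\le C\|\delta w\|_2^{\theta_0}\|w\|_{H^1}^{1-\theta_0}$ for some $\theta_0\in(0,1)$.

Combine this with the trace inequality $\|w\|_{L^2(\Gamma)}^2\le C\|w\|_2\|w\|_{H^1}$, and interpolate between $L^2(|m|)$ and $L^q(|m|)$. For a fixed $q_1\in(2,q)$ and some $\theta\in(0,1)$, we get
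$$\|w\|_{L^{q_1}(|m|)}\le C\|\delta w\|_2^{\theta}\|w\|_{H^1}^{1-\theta}.$$
Take $\kappa=\min\{q_1/2,\,1/(1-\theta)\}$. Raise to the power $2\kappa$, integrate in time, and apply Hölder's and Young's inequalities. ∎

## 3. The two-sided problem

The problem becomes well posed if one prescribes initial data on $F$ and *terminal* data on $R$. This is the usual formulation for forward–backward equations [3].

**Lemma 3 (comparison).** If $u$ is a solution on $[T_0,T_1]$ with $u(T_0)_F\le0$ and $u(T_1)_R\le0$, then $u\le0$.

*Proof.* We adapt the argument of [5, Theorem 8.1]. Let $Q=(T_0,T_1)\times\Omega$, and suppose that $M=\operatorname{ess\,sup}_Qu>0$. For $0<k<M$, put
$$v=(u-k)^+,\qquad Z=\{k<u<M\}\subset Q.$$
Then $v\ne0$, and $\nabla v=0$ a.e. outside $Z$.

Apply (4) with $\Phi(u)=\frac12((u-k)^+)^2$ and $\psi=1$. The hypotheses give $\int v(T_1)^2dm\ge0\ge\int v(T_0)^2dm$. Hence $\int E_t(v,v)\,dt\le0$, and so
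$$\|\nabla v\|_{L^2(Q)}\le C\|v1_Z\|_{L^2(Q)}.$$
With $\psi=\delta^2$, the same identity gives
$$\sup_t\|\delta v(t)\|_2^2\le C\iint_Q|\nabla v|\,v\le C\|v1_Z\|_{L^2(Q)}^2 .$$
By Lemma 2 and Hölder's inequality,
$$\|v\|_{L^{2\kappa}(Q)}\le C|Z|^{\frac12-\frac1{2\kappa}}\|v\|_{L^{2\kappa}(Q)},$$
with $C$ independent of $k$. This is impossible, since $|Z|\to0$ as $k\uparrow M$.

So $u\le0$ a.e. in $Q$. Taking traces and using continuity in time completes the proof. ∎

**Lemma 4.** Let $I=[T_0,T_1]$.

(a) Given $g_0\in L^\infty(F)$ and $g_1\in L^\infty(R)$, there is a unique solution on $I$ with $u(T_0)_F=g_0$ and $u(T_1)_R=g_1$.

(b) A uniformly bounded sequence of solutions on $I$ has a subsequence which converges weak\*, at every time, to a solution.

*Proof.* Uniqueness follows from Lemma 3. For existence we use elliptic regularization.

Let $X=L^2(I;H^1)\cap H^1(I;L^2(|m|))$, and write $v_i=v(T_i)$. Define
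$$a_\varepsilon(u,v)=\varepsilon\iint\dot u\dot v\,d|m|dt+\iint\dot uv\,dm\,dt+\int_I E_t(u,v)dt+\int u_0v_0\,dm_++\int u_1v_1\,dm_- .$$
Then
$$a_\varepsilon(v,v)=\varepsilon\iint\dot v^2\,d|m|dt+\tfrac12\int(v_0^2+v_1^2)\,d|m|+\int_I E_t(v,v)\,dt. \tag{5}$$
We seek $u\in X$ with
$$a_\varepsilon(u,v)=\int g_0v_0\,dm_++\int g_1v_1\,dm_-\qquad(v\in X). \tag{6}$$

*A priori bound.* Every solution of (6) satisfies $|u|\le K:=\max_i\|g_i\|_\infty$. Indeed, suppose that $M=\operatorname{ess\,sup}_Qu\in(K,\infty]$. For $K<k<M$, define $v$ and $Z$ as in Lemma 3. By (6),
$$a_\varepsilon(v,v)=a_\varepsilon(u-k,v)=\int(g_0-k)v_0\,dm_++\int(g_1-k)v_1\,dm_-\le0.$$
So (5) gives $\|v\|_{H^1(Q)}\le C_\varepsilon\|v1_Z\|_{L^2(Q)}$. Sobolev's inequality on $Q$ yields the same contradiction as before. The lower bound follows by considering $-u$.

*Solvability.* By (5), $a_\varepsilon$ is coercive on $X$ after adding a multiple of the $L^2(Q)$ inner product. The embedding $X\subset L^2(Q)$ is compact. The a priori bound with $K=0$ gives uniqueness, so by the Fredholm alternative (6) has a solution $u^\varepsilon$. By (5), the quantity $\varepsilon\iint(\dot u^\varepsilon)^2d|m|dt+\int_I\|u^\varepsilon\|_{H^1}^2dt$ is bounded as $\varepsilon\to0$.

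*The limit.* Along a subsequence, $u^\varepsilon\to u$ weakly in $L^2(I;H^1)$, and
$$(g_0,u^\varepsilon(T_0)_R)\to z_0,\qquad (u^\varepsilon(T_1)_F,g_1)\to z_1$$
weak\*. In (6) take $v=\eta(t)\psi$, with $\eta\in C^1(I)$ and $\psi\in H^1$. Integrate the second term by parts and let $\varepsilon\to0$:
$$\eta(T_1)\!\int z_1\psi\,dm-\eta(T_0)\!\int z_0\psi\,dm-\iint\dot\eta\,u\psi\,dm\,dt+\int_I\eta\,E_t(u,\psi)\,dt=0 .$$
Thus $\int u(t)\psi\,dm$ agrees for a.e. $t$ with the continuous function
$$U_\psi(t)=\int z_0\psi\,dm-\int_{T_0}^tE_\tau(u,\psi)\,d\tau ,$$
and $U_\psi(T_1)=\int z_1\psi\,dm$. In particular $|U_\psi(t)|\le K\|\psi\|_{L^1(|m|)}$ for all $t$.

The space $H^1$ is separable and dense in $L^1(|m|)$. Hence $u$ has a weak\* continuous version with $\int u(t)\psi\,dm=U_\psi(t)$ for all $t$. This version is a solution with $u(T_i)=z_i$, which proves (a).

For (b), use (3) to extract a subsequence with $u^n\to u$ weakly in $L^2(I;H^1)$ and $u^n(T_0)\to z_0$ weak\*. By (2), $\int u^n(t)\psi\,dm\to U_\psi(t)$ for every $t$. Conclude as above. ∎

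## 4. Proof of Theorem 3

We follow the scheme of Moser [8] and Bombieri–Giusti [4]. The ingredients specific to this problem are Lemma 2 and the two averages of opposite sign in Step 2.

After translating and rescaling time, we may assume that $u$ is a solution on $[-1,1]$. After adding a constant, which is sent to $0$ at the end, we may assume that $u$ is bounded away from $0$. Write $I_r=(-r,r)$, and let $\frac14\le r<s\le\frac12$.

**Step 1: powers of $u$.** Let $q\in\{\pm\kappa^{j+1/2}:j\in\mathbb Z\}$. Put $w=u^{q/2}$ and $k_q=4(q-1)/q$. Then $|k_q|\ge4(1-\kappa^{-1/2})>0$. For $\chi=1$ or $\chi=\delta$, (4) gives
$$\frac d{dt}\int\chi^2w^2dm+k_q\int_\Omega\chi^2A\nabla w\cdot\nabla w=\int_\Omega\big(2\chi^2w\,b\cdot\nabla w-4\chi w\,A\nabla w\cdot\nabla\chi\big).$$
Let $\eta(t)$ be the piecewise linear cutoff equal to $1$ on $I_r$ and to $0$ outside $I_s$. Put $W=\eta^2\int\chi^2w^2dm$. By Young's inequality,
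$$\operatorname{sgn}(k_q)\,\dot W+c\,\eta^2\|\chi\nabla w\|_2^2\le\frac C{s-r}\int w^2\,d|m|,$$
with constants independent of $q$.

For $\chi=1$, integrate over $I_s$. The term $\dot W$ disappears, and we obtain a bound for $\int\|\nabla(\eta w)\|_2^2dt$.

For $\chi=\delta$, we have $W=\|\delta\eta w\|_2^2$. Integrate over $(-s,t)$ if $k_q>0$, and over $(t,s)$ if $k_q<0$. This bounds $\sup W$.

Lemma 2, applied to $\eta w$, now gives
$$\Big(\int_{I_r}\!\int u^{q\kappa}\,d|m|dt\Big)^{1/\kappa}\le\frac C{s-r}\int_{I_s}\!\int u^q\,d|m|dt .$$
Iterate with exponents $q\kappa^n$ and radii $r+2^{-n}(s-r)$. With $a=\kappa/(\kappa-1)$ and $C$ independent of $q$, we get
$$\sup_{t\in I_r}\sup u(t)^q\le C(s-r)^{-a}\int_{I_s}\!\int u^q\,d|m|dt. \tag{7}$$

**Step 2: the logarithm.** Since $m_+$ and $m_-$ are both nonzero, there are Lipschitz functions $\psi_\pm$, strictly positive on $\bar\Omega$, with
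$$\int\psi_\pm\,dm=\pm1 .$$
To obtain them, approximate $1_F$ and $1_R$ in $L^1(|m|)$ by strictly positive Lipschitz functions, and normalize.

For $v\in H^1$ bounded away from $0$, Young's inequality gives
$$-E_t(v,\psi_\pm/v)\ge c\|\nabla\log v\|_2^2-C. \tag{8}$$
Put
$$X_\pm(t)=\pm\int\psi_\pm\log u(t)\,dm,\qquad \mathcal D(t)=\|\nabla\log u(t)\|_2^2 .$$
By (4) and (8), the functions $X_\pm$ are absolutely continuous, and
$$\dot X_+\ge c\mathcal D-C,\qquad \dot X_-\le-c\mathcal D+C. \tag{9}$$
The functionals $v\mapsto\pm\int\psi_\pm v\,dm$ are bounded on $H^1$ and send $1$ to $1$. Poincaré's inequality therefore gives
$$\|\log u-X_\pm\|_{H^1}^2\le C\mathcal D. \tag{10}$$
So $y=X_+-X_-$ satisfies $y^2\le C\mathcal D$. By (9),
$$\dot y\ge c'y^2-C'\quad\text{on }[-1,1].$$

This forces $|y|\le\max\{(2C'/c')^{1/2},4/c'\}$ on $[-\frac12,\frac12]$. Indeed, if $y(t)$ exceeded this bound, then $\dot y\ge c'y^2/2$ from time $t$ on, and $y$ would blow up before time $t+\frac12$. The lower bound follows by considering $-y(-t)$.

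Integrating $\dot y\ge2c\mathcal D-2C$ now gives $\int_{I_{1/2}}\mathcal D\,dt\le C$. For $t_1<t_2$ in $I_{1/2}$, (9) also gives
$$-C\le X_+(t_2)-X_+(t_1)=X_-(t_2)-X_-(t_1)+y(t_2)-y(t_1)\le C .$$
With (10) and the trace theorem, we conclude that
$$\int_{I_{1/2}}\!\int|\log u-X_+(0)|^2\,d|m|dt\le C. \tag{11}$$

**Step 3: conclusion.** Let $z$ be either of the functions $\pm(\log u-X_+(0))$. Put $L(r)=\sup_{t\in I_r}\sup z(t)^+$, which is finite.

Suppose that $L=L(s)>e$. Choose $q=\kappa^{j+1/2}$ with
$$\frac{\log L}{\kappa L}\le q\le\frac{\log L}{L}.$$
Splitting according to whether $z\le L/2$, and using (11), we get
$$\int_{I_s}\!\int e^{qz}\,d|m|dt\le Ce^{qL/2}+Ce^{qL}L^{-2}\le Ce^{qL/2}.$$
Apply (7) with exponent $\pm q$. With $B=C(s-r)^{-a}\ge e$, this gives
$$L(r)\le\frac L2+\frac{\log B}q\le L\Big(\frac12+\frac{\kappa\log B}{\log L}\Big).$$
So either $L(r)\le\frac34L(s)$ or $L(s)\le B^{4\kappa}$. In all cases,
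$$L(r)\le\tfrac34L(s)+C(s-r)^{-4\kappa a}.$$
Choose $\tau\in(0,1)$ with $\tau^{4\kappa a}>\frac34$, and iterate along $r_n=\frac12-\frac14\tau^n$. Since $L(\frac12)<\infty$, we obtain $L(\frac14)\le C$.

Thus $|\log u(t)-X_+(0)|\le C$ for $|t|\le\frac14$, the endpoints being included by continuity. This proves the theorem. ∎

We record two consequences. From now on $K=C_1^2$, where $C_1$ is the constant of Theorem 3 for $r=1$.

**(H1)** A nonnegative solution which is not identically zero has $\inf u(t)>0$ at every interior time. Indeed, the interior times with $u(t)=0$ and those with $\inf u(t)>0$ form two complementary open sets.

**(H2)** If $v$ and $w$ are nonnegative solutions on $[t-1,t+1]$ and $\inf w(t)>0$, then
$$\sup\frac{v(t)}{w(t)}\le K\inf\frac{v(t)}{w(t)} .$$

## 5. Proof of Theorem 1

### The minimal solution

Let $s\ge0$ and $0\le g\in L^\infty(F)$. Let $u^T$ be the solution on $[s,T]$ with $u^T(s)_F=g$ and $u^T(T)_R=0$. By comparison, $0\le u^T\le\|g\|_\infty$, and $u^T$ increases with $T$. By Lemma 4(b), the limit $P_sg$ is a solution on $[s,\infty)$.

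Extend $P_s$ linearly, and put
$$P=P_0,\qquad Jg=Pg(0)_R .$$
Then $J$ is a positive contraction. Comparison with $u^T$ shows that every nonnegative solution $u$ on $[s,\infty)$ satisfies
$$u\ge P_s(u(s)_F). \tag{12}$$
Moreover,
$$Pg=P_s\big(Pg(s)_F\big)\quad\text{on }[s,\infty). \tag{13}$$
It suffices to check this for $g\ge0$. Then "$\ge$" is (12). For "$\le$", compare the approximations $u^T$ of $Pg$ with the right side on $[s,T]$.

### The solution $h$

Let $w^T$ be the solution on $[0,T]$ with $w^T(0)_F=0$ and $w^T(T)_R=1$. Then $0\le w^T\le1$. For $T\ge2$, (H1) allows us to put $h^T=w^T/\sup w^T(1)$.

Comparison gives $h^T\le1$ on $[0,1]$. Theorem 3 gives $h^T(1)\ge1/C_1$. Repeated use of Theorem 3 bounds $h^T$ on $[1,S]$, uniformly in $T\ge S+1$.

By Lemma 4(b) and a diagonal argument, there is a global solution $h\ge0$ with $h(0)_F=0$ and $h(1)\ge1/C_1$. For $t\ge1$, comparison on $[0,t]$ gives $h(1)\le\sup h(t)$. Hence, by Theorem 3,
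$$h(t)\ge1/K\qquad(t\ge1). \tag{14}$$

Put $V=h(0)_R$. We show that $Z=\{V=0\}\subset R$ is null. Let $0<T\le1$. Comparison gives $h\ge(\inf h(T))\,w^T$ on $[0,T]$, and $\inf h(T)>0$ by (H1). So $w^T(0)=0$ on $Z$, while $w^T(T)=1$ there. On the other hand, (2) and (3) give
$$\Big|\int(w^T(T)-w^T(0))\psi\,dm\Big|\le C\sqrt T\,\|\psi\|_{H^1}.$$
Thus the uniformly bounded functions $w^T(T)-w^T(0)$ tend to $0$ weak\* as $T\to0$. Testing with $1_Z$ gives $|m|(Z)=0$.

### A growth estimate

Let $u$ be a solution on $[0,T]$, $T\ge2$, with $u(0)=f$. Put $w=u-Pf_F$, so that $w(0)=(0,Df)$. For $1\le t\le T$, define
$$M(t)=\sup_R\frac{w(t)}{h(t)},\qquad N(t)=\inf_R\frac{w(t)}{h(t)},\qquad \omega=M-N .$$
By comparison,
$$N(t)h\le w\le M(t)h\quad\text{on }[0,t]. \tag{15}$$
So $M$ is nondecreasing and $N$ is nonincreasing.

Let $1\le t\le T-1$. Apply (H2) to the nonnegative solutions $M(t+1)h-w$ and $h$:
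$$\omega(t)\le M(t+1)-N(t)\le K\big(M(t+1)-M(t)\big).$$
In the same way, $\omega(t)\le K(N(t)-N(t+1))$. Define $\gamma$ by $e^\gamma=1+2/K$. Adding the two inequalities gives $\omega(t+1)\ge e^\gamma\omega(t)$.

Therefore, whenever $t_1\ge1$ and $t_1+1\le t\le T$,
$$\min\{M(t)-M(t_1),\,N(t_1)-N(t)\}\ge\frac{\omega(t-1)}K\ge\frac{e^{\gamma(t-t_1-2)}}K\,\omega(t_1). \tag{16}$$

### Proof of (b)

Let $u$ be global. If $\omega\equiv0$, then $M=N$ is a constant $\alpha$, and (15) gives $u=Pf_F+\alpha h$.

Otherwise $\omega(t_1)>0$ for some $t_1$. By (14), $|Pf_F|/h\le K\|f\|_\infty$ for $t\ge1$. So (16) gives the second alternative.

### Proof of (a)

If $u\ge0$ is global, (b) gives $u=Pf_F+\alpha h$, and (12) gives $\alpha\ge0$. At $t=0$ this reads $Df=\alpha V$. This determines $\alpha$, and hence $u$.

Conversely, if $f\ge0$ and $Df=\alpha V$ with $\alpha\ge0$, then $Pf_F+\alpha h$ is a nonnegative global solution with initial value $f$.

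### Proof of (c)

By (15) at time $0$,
$$N(1)V\le Df\le M(1)V .$$
Since $f\ge0$, we have $Df\le\|f\|_\infty$, so $N(1)\le\|f\|_\infty/\|V\|_\infty$. Since $u(T)\ge0$, (14) gives $N(T)\ge-K\|f\|_\infty$. Now (16), with $t_1=1$ and $t=T$, yields
$$\operatorname{osc}_R(Df/V)\le\omega(1)\le Ce^{-\gamma T}\|f\|_\infty .$$

### Proof of (d)

We have $p(0)_F=1$, and $\inf p(t)>0$ for $t>0$ by (H1). For $t\ge0$, now let $M(t)$ and $N(t)$ be the supremum and infimum over $F$ of $Pg(t)/p(t)$, and let $\omega=M-N$. By (13) and the positivity of $P_t$,
$$N(t)p\le Pg\le M(t)p\quad\text{on }[t,\infty).$$
So $M$ is nonincreasing and $N$ is nondecreasing. Apply (H2) at time $t+1$ to $M(t)p-Pg$ and to $Pg-N(t)p$, each with denominator $p$:
$$\omega(t+1)\le K\big(M(t)-M(t+1)\big),\qquad \omega(t+1)\le K\big(N(t+1)-N(t)\big).$$
Adding gives $\omega(t+1)\le e^{-\gamma}\omega(t)$. Also $\omega(0)\le2\|g\|_\infty$. The common limit $\ell(g)$ of $M$ and $N$ has the stated properties. ∎

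## 6. Proof of Theorem 2

### Proof of (a)

We show that solutions are analytic in time. Put
$$\|v\|_*=\sup\Big\{\int v\psi\,dm:\ \|\psi\|_{H^1}\le1\Big\}.$$
This norm dominates the $H^{-1}(\Omega)$ norm. Gårding's inequality and Ehrling's lemma therefore give
$$\|v\|_{H^1}^2\le CE(v,v)+C\|v\|_*^2 .$$

Let $v$ be a solution which is smooth in $t$ with values in $H^1$, and let $\eta(t)$ be a compactly supported cutoff. Then
$$\int\eta^2E(v,v)\,dt=\int\eta\dot\eta\int v^2\,dm\,dt\le\int|\eta\dot\eta|\,\|v\|_*\|v\|_{H^1}\,dt .$$
It follows that
$$\int\eta^2\|v\|_{H^1}^2\,dt\le C\int(\eta^2+\dot\eta^2)\|v\|_*^2\,dt .$$

Apply this to $v=\partial_t^{j+1}u_\varepsilon$, where $u_\varepsilon$ is a time mollification of a solution $u$. This $v$ is a solution because the coefficients do not depend on $t$. The equation gives $\|v\|_*\le C\|\partial_t^ju_\varepsilon\|_{H^1}$.

Let $I'\Subset I''$ be relatively compact intervals in the interior of the time interval. Use $n$ nested cutoffs between them, and let $\varepsilon\to0$:
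$$\|\partial_t^nu\|_{L^2(I';H^1)}\le(Cn)^n\|u\|_{L^2(I'';H^1)},$$
with $C$ independent of $n$. So $u$ is real analytic at interior times.

If $u(0)=0$, then by Lemma 1 the extension of $u$ by $0$ to negative times is a solution. Analyticity forces $u=0$. The second assertion of (a) follows from Theorem 1(a).

### Construction of $G$ and $H$

We use two published facts about real, uniformly elliptic, divergence-form operators with bounded measurable coefficients on a bounded connected Lipschitz domain. Both are elementary when $d=1$.

- With a Robin condition whose coefficient is real and bounded, the operator has a real, simple principal eigenvalue, with an eigenfunction that is continuous and strictly positive on $\bar\Omega$ [1]. This applies also to the adjoint, which has the same principal eigenvalue.
- Weak solutions of the Neumann problem with bounded interior and boundary data are Hölder continuous on $\bar\Omega$ [9].

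By the first fact, for each $z\in\mathbb R$ there are $e(z)\in\mathbb R$ and $\phi_z>0$, with $\|\phi_z\|_2=1$, such that
$$E(\phi_z,\psi)+z\int\phi_z\psi\,dm=e(z)\int_\Omega\phi_z\psi\,dx\qquad(\psi\in H^1). \tag{17}$$
Pairing with the adjoint principal eigenfunction shows that every nonnegative eigenfunction is principal. Hence $e(0)=0$ and $\phi_0$ is constant. The adjoint eigenfunction at $z=0$ is $\rho$.

We now use the eigencurve argument familiar from indefinite-weight problems [6]. Test (17) with $\psi_\pm/\phi_z$ and use (8):
$$e(z)\int_\Omega\psi_\pm\,dx\le C\pm z .$$
So $e$ is bounded above, and $e(z)\to-\infty$ as $|z|\to\infty$.

Testing with $\phi_z$ and using the trace inequality shows that $e(z)$ and $\|\phi_z\|_{H^1}$ are locally bounded. As $z\to z_0$, every weak $H^1$ limit point of $\phi_z$ is a normalized nonnegative eigenfunction, and so equals $\phi_{z_0}$. Thus $e$ is continuous, and $\phi_z$ is weakly continuous in $H^1$.

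Finally, test (17) with $\rho$:
$$\frac{e(z)}z=\frac{\int\phi_z\rho\,dm}{\int_\Omega\phi_z\rho\,dx}\longrightarrow\bar m\qquad(z\to0).$$
If $\bar m\ne0$, the intermediate value theorem gives a zero $\lambda$ of $e$ with the same sign as $\bar m$. Then $e^{\lambda t}\phi_\lambda$ is a solution.

If $\bar m=0$, the Fredholm alternative gives $\phi\in H^1$ with $E(\phi,\psi)=-\int\psi\,dm$ for all $\psi\in H^1$. By the second fact $\phi$ is bounded, and after adding a constant we have $\phi\ge1$. Then $t+\phi$ is a solution.

This gives $G$ and $H$ in all three cases. In each case $\varepsilon_T:=\sup\big(G(T)/H(T)\big)\to0$ as $T\to\infty$.

### Proof of (b) and (c)

The solution $v=G-P(G(0)_F)$ satisfies $v(0)_F=0$, and $0\le v\le G$ by (12). Comparison gives $v\le\varepsilon_TH$ on $[0,T]$. Letting $T\to\infty$, we obtain
$$G=P(G(0)_F). \tag{18}$$
Since $G(0)$ lies between positive constants, so does $p/G$, and $\ell(G(0)_F)>0$. Given $g\in L^\infty(F)$, put $c=\ell(g)/\ell(G(0)_F)$. Theorem 1(d), applied to $g-cG(0)_F$, gives
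$$Pg=\big(c+O(e^{-\gamma t})\big)G. \tag{19}$$

By Theorem 1(a), $H=P(H(0)_F)+\alpha_0h$ with $\alpha_0\ge0$. Since $\varepsilon_T\to0$, (19) rules out $\alpha_0=0$. Rescale $h$ so that $\alpha_0=1$. Then $V=DH(0)$.

If $Df=\alpha V$, the solution with initial value $f$ is
$$Pf_F+\alpha h=\alpha H+P\big(f_F-\alpha H(0)_F\big).$$
Together with (19), this proves (b).

The solutions starting in $\ker D$ are exactly the functions $Pg$. By time independence, $P_sg(t)=Pg(t-s)$. So (13) gives invariance and the semigroup property, and positivity and contractivity are inherited from $P$.

If $\bar m\ge0$, then (18) reads $P1=1$, so $J1=1$. If $\bar m<0$, then $1-J1=DH(0)=V>0$ a.e. This proves (c). ∎

## 7. Two examples

### The interval

The problem of [11] is (1) with $\Omega=(0,1)$, $A=\frac12$, $b=\mu$ and $\beta=1/(2\sigma)$. Here $\rho$ is proportional to $e^{2\mu x}$. So $\bar m$ has the sign of
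$$\frac{e^{2\mu}-1}{2\mu}-\frac{e^{2\mu}+1}{2\sigma},$$
which is the sign of $\sigma-\mu\coth\mu$ (take limits if $\mu=0$).

If $D^{\sigma,\mu}f=0$, the solution is bounded, and it tends to $0$ when $\bar m<0$ [11, Theorem 2.1]. Theorems 1(b) and 2(b) then force $Df=0$. Hence $D=D^{\sigma,\mu}$ on the data considered in [11], and Theorem 2(a) is their criterion, with $V$ proportional to $V_0$.

### The ball

Let $\Omega$ be the unit ball in $\mathbb R^d$, $d\ge2$. Take $A=\mathrm{Id}$, $b=0$, and $\beta>0$ constant. Then $\bar m=1-\beta d$.

Let $Y$ be a spherical harmonic of degree $k$, and put $n_k=k+d/2-1$. With $I_n$ the modified Bessel function, define
$$\psi_Y(r\theta)=r^{1-d/2}\,\frac{I_{n_k}(\sqrt{\lambda_k}\,r)}{I_{n_k}(\sqrt{\lambda_k})}\,Y(\theta),$$
where $\lambda_k>0$ solves
$$\beta=\frac k\lambda+\frac{I_{n_k+1}(\sqrt\lambda)}{\sqrt\lambda\,I_{n_k}(\sqrt\lambda)}=\frac k\lambda+\sum_{i\ge1}\frac2{\lambda+j_{n_k,i}^2}.$$
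Here $j_{n,i}$ are the positive zeros of the Bessel function of order $n$, and the second equality is the classical partial fraction expansion [7].

The right side decreases strictly to $0$. It starts from $+\infty$ if $k\ge1$, and from $1/d$ if $k=0$. So $\lambda_k$ exists and is unique, except when $k=0$ and $\beta\ge1/d$. In that case put $\lambda_0=0$ and $\psi_Y=Y$.

The functions $e^{\lambda_kt}\psi_Y$ solve (1), and $\lambda_k\ge k/\beta$. So arbitrarily large growth rates occur.

**Corollary.** In the ball, $f\in L^\infty$ is the initial value of a nonnegative global solution if and only if $f\ge0$,
$$\beta\int_\Gamma fY\,dS=\int_\Omega f\psi_Y\,dx\quad\text{for every spherical harmonic $Y$ of degree at least }1,$$
and, for the constant harmonic $Y=1$,
$$\beta\int_\Gamma f\,dS\ge\int_\Omega f\psi_1\,dx .$$

*Proof.* Since $E$ is symmetric, (2) gives
$$\int Pg(t)\psi_Y\,dm=e^{\lambda_kt}\int Pg(0)\psi_Y\,dm .$$
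If $\lambda_k>0$, both sides vanish because $Pg$ is bounded. If $\lambda_k=0$, they vanish by (19): either $Pg(t)\to0$, or $Pg(t)$ tends to a constant and $m(\bar\Omega)=0$. Since $f=Pf_F(0)+(0,Df)$, it follows that
$$\int f\psi_Y\,dm=-\beta\int_\Gamma(Df)\,Y\,dS .$$
By Theorem 1(a), the half-line spanned by $V$ is rotation invariant, so $V$ is constant. The corollary now follows from Theorem 1(a) and the completeness of the spherical harmonics [13]. ∎
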